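\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{prob}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand*{\ep}{\varepsilon}
\newcommand*{\np}{\textsc{np}}
\newcommand*{\sat}{\textsc{sat}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Resilience is NP-hard to certify within any constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data set is resilient if deleting a small fraction of its points cannot move its mean very far. A bound on the covariance certifies that deleting an $\ep$ fraction moves the mean by at most about $\sqrt\ep$. Improving on this certificate by an arbitrary constant factor was known to be hard under the small-set expansion hypothesis. We remove that hypothesis: for every small fixed $\ep$, it is \np-hard to approximate the resilience of a data set within a factor of order $\sqrt{\log(1/\ep)}$. The same method shows that the discrepancy of a regular graph and the QP-Ratio problem are \np-hard to approximate within any constant. Under quasi-polynomial reductions, the factor for discrepancy grows to $(\log n)^{1-\gamma}$, which nearly matches the $O(\log n)$ achieved by the second eigenvalue.
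\end{abstract}

\section{Introduction}
Robust statistics seeks estimators that remain accurate when an adversary alters part of the data. For estimating a mean in high dimension, Steinhardt, Charikar, and Valiant~\cite{SCV18} isolated a simple condition on the clean data under which such an estimator exists.

\begin{defin}
A list $X = (x_1, \dots, x_N)$ of points in $\RR^d$ is \emph{$(\sigma, \ep)$-resilient} if deleting any set of at most $\ep N$ points changes the mean by at most $\sigma$ in the $\ell_2$ norm. The least such $\sigma$ is denoted by $\res_\ep(X)$.
\end{defin}

For $\ep$ bounded below $1/2$, the mean of a $(\sigma,\ep)$-resilient data set can be recovered with error $O(\sigma)$ after an $\ep$ fraction of the points has been corrupted. The estimator searches for a large resilient subset, so it needs a way to recognize one. Call $X$ \emph{normalized} if its mean is zero and its covariance $\Sigma = \frac1N \sum_i x_i x_i^\top$ satisfies $\Sigma \preceq I$. By the Cauchy--Schwarz inequality, every normalized data set satisfies
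\begin{equation}\label{eq:trivial}
\res_\ep(X) \leq \sqrt{\ep/(1-\ep)}\,.
\end{equation}
This certificate costs one eigenvalue computation, but it can be far from the truth.

\begin{prob}\label{prob:res}
Fix $\ep > 0$. Given a normalized data set $X$, estimate $\res_\ep(X)$.
\end{prob}

Hopkins and Li~\cite{HL19} proved that no polynomial-time algorithm solves Problem~\ref{prob:res} within a constant factor independent of $\ep$, provided that the small-set expansion hypothesis holds. To our knowledge, it has remained open whether $\textsc{p} \neq \np$ suffices. We show that it does. We also obtain an explicit rate, and our hard instances are resilient at all scales simultaneously.

This last feature lets us treat three more problems, in which the size of the subset is not prescribed.

\begin{prob}\label{prob:all}
Given a data set $X$ with mean zero, estimate
\[
\rho(X) = \max_{\emptyset \neq T \subseteq [N]} \frac{\|\sum_{i \in T} x_i\|}{\sqrt{N|T|}}\,.
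\]
\end{prob}

\begin{prob}\label{prob:disc}
Given a simple $r$-regular graph $G$ on $n$ vertices with adjacency matrix $A_G$, estimate its \emph{discrepancy}, the best constant in the expander mixing lemma:
\[
\disc(G) = \max_{U, W \neq \emptyset} \frac{\big|\1_U^\top A_G \1_W - \frac rn |U||W|\big|}{\sqrt{|U||W|}}\,.
\]
\end{prob}

\begin{prob}[QP-Ratio~\cite{BCMV12}]\label{prob:qp}
Given a symmetric $n \times n$ matrix $M$ with zero diagonal, estimate the maximum of $y^\top M y/\|y\|_0$ over nonzero $y \in \{-1,0,1\}^n$.
\end{prob}

Here $\|\cdot\|$ is the $\ell_2$ norm, or the operator norm for matrices, and $\|y\|_0$ counts the nonzero entries of $y$.

\subsection{Gap hardness}
All our reductions start from one problem. An instance $\phi$ of \emph{$6$-bounded positive 1-in-3 \sat} has $m$ clauses. Each clause is a nonempty set of at most three variables, and each variable lies in at least one and at most six clauses. A clause is satisfied when exactly one of its variables is true. We write $\val(\phi)$ for the largest fraction of clauses that one assignment can satisfy, and we assume $m \geq 2$.

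\begin{prop}[Weed {\cite[Proposition 1]{Wee18}}]\label{prop:sat}
For some absolute constant $\alpha \in (0,1)$, it is \np-hard to tell instances of $6$-bounded positive 1-in-3 \sat\ with $\val(\phi) = 1$ from those with $\val(\phi) < 1-\alpha$.
\end{prop}

This consequence of the \textsc{pcp} theorem is the only hardness result we use. We call an approximation problem \emph{quasi-\np-hard} if a polynomial-time algorithm for it would place \np\ in deterministic time $2^{(\log n)^{O(1)}}$.

\subsection{Main result}
\begin{theorem}\label{thm:main}
Let $K \geq 4$ be an integer, and put $\ep = 1/K$ and $L = \lfloor \log_2 K \rfloor$. From an instance $\phi$ with $m$ clauses, one can construct in deterministic time $m^{O(L)}$ a normalized data set $X = (x_1, \dots, x_N)$ with the following properties. Its coordinates are rational, with a common denominator of size $m^{O(L)}$.
\begin{itemize}
\item If $\val(\phi) = 1$, then some $T \subseteq [N]$ with $|T| = \ep N$ satisfies
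\[
\Big\|\sum_{i \in T} x_i\Big\|^2 \geq \Big(1 - \frac 1L\Big) N |T|\,.
\]
\item If $\val(\phi) < 1-\alpha$, then every $h \in [-1,1]^N$ satisfies
\[
\Big\|\sum_{i=1}^N h_i x_i\Big\|^2 \leq \frac{441}{L}\, N \|h\|_1\,.
\]
\end{itemize}
\end{theorem}

In the first case the bound~\eqref{eq:trivial} is nearly attained. In the second, it is loose by a factor of order $\sqrt L$ at every small scale.

\begin{cor}\label{cor:res}
For every $\eta > 0$ and every sufficiently small fixed $\ep > 0$, it is \np-hard to distinguish normalized data sets with
\[
\res_\ep(X) \geq (1-\eta)\sqrt\ep \qquad\text{from those with}\qquad \res_\ep(X) \leq \frac{30\sqrt{\ep}}{\sqrt{\log_2 (1/\ep)}}\,.
\]
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} with $K = \lceil 1/\ep \rceil$. Deleting $T$ moves the mean by $\|\sum_{i \in T} x_i\|/(N - |T|)$. Hence $\res_\ep(X) \geq \sqrt{(1-1/L)/K}$ in the first case, and $\res_\ep(X) \leq 21\sqrt{\ep/L}/(1-\ep)$ in the second. As $\ep \to 0$, both $K\ep$ and $L/\log_2(1/\ep)$ tend to $1$.
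\end{proof}

For Problems~\ref{prob:all} and~\ref{prob:disc}, we determine the best possible power of the logarithm.

\begin{cor}\label{cor:all}
Problem~\ref{prob:all} can be approximated within $O(\sqrt{\log N})$ in polynomial time. It is \np-hard to approximate within any constant, and quasi-\np-hard to approximate within $(\log N)^{1/2-\gamma}$ for any $\gamma \in (0,1/2)$.
\end{cor}
\begin{proof}
Cauchy--Schwarz gives $\rho(X)^2 \leq \|\Sigma\|$. Conversely, for a unit vector $y$, the $k$th largest positive value among the $\langle y, x_i\rangle$ is at most $\rho(X)\sqrt{N/k}$, and the same holds for $-y$. Summing squares gives $\|\Sigma\| \leq 2(1+\ln N)\rho(X)^2$, so $\|\Sigma\|^{1/2}$ is the required estimate.

Theorem~\ref{thm:main} with $K = 2^L$ gives a gap of $\Omega(\sqrt L)$. Taking $L$ constant proves \np-hardness. Taking $L = \lceil (\log m)^c \rceil$ with $c > 1/\gamma$ gives a quasi-polynomial reduction with $\log N = O(L^{1+1/c})$, so the gap exceeds $(\log N)^{1/2-\gamma}$ for large $m$.
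\end{proof}

\begin{cor}\label{cor:disc}
Problem~\ref{prob:disc} is \np-hard to approximate within any constant, and quasi-\np-hard to approximate within $(\log n)^{1-\gamma}$ for any $\gamma \in (0,1)$.
\end{cor}

The second largest singular value of $A_G$ lies between $\disc(G)$ and $O(\log n)\disc(G)$ \cite{BN04,BL06}. Corollary~\ref{cor:disc} shows that efficient algorithms cannot do substantially better. For Problem~\ref{prob:qp}, the method yields a much larger factor.

\begin{theorem}\label{thm:qp}
QP-Ratio is \np-hard to approximate within any constant, and quasi-\np-hard to approximate within $2^{(\log n)^{1-\gamma}}$ for any $\gamma \in (0,1)$.
\end{theorem}

\subsection{Proof strategy}
Our starting point is the reduction by which Weed~\cite{Wee18} proved that the restricted isometry property is hard to certify approximately. He writes the clauses of $\phi$ as linear conditions and places them in a matrix of bounded norm. That matrix also contains the projection
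\[
P = I - \tfrac1m \1\1^\top\,,
\]
which penalizes vectors whose mass is spread unevenly. A sparse vector that is nearly extremal must then be close to the encoding of an assignment. The resulting gap is a constant slightly larger than $1$.

We build a matrix $A$ on the same principle, with one block of coordinates per clause. It fixes the encoding of a satisfying assignment. When $\phi$ is far from satisfiable, it contracts every vector that has one nonzero entry per block. Because of the term involving $P$, this holds even for vectors supported on very few blocks.

Two further steps produce a large gap. First, we choose $A$ so that it is dominated entrywise by a nonnegative matrix with the same contraction property. The contraction then multiplies under tensor powers, and becomes strong enough to handle vectors with many nonzero entries per block.

Second, we must deal with vectors that are spread thinly inside the blocks, which the tensor power need not contract at all. We replace each block by a family of sparse random variables whose density is itself random, ranging over $L$ dyadic scales. A single variable is essentially the indicator of a set. A thinly spread combination of them divides its variance evenly among $L$ different magnitudes, and one set can capture only a bounded number of these. This is the source of the factor $1/L$.

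\subsection{Prior work}
The closest result is that of Hopkins and Li~\cite{HL19}. Assuming the small-set expansion hypothesis~\cite{RS10}, they show that resilience of order $\sqrt\ep$ cannot be distinguished from resilience that is an arbitrarily small multiple of $\sqrt\ep$. They also treat moment bounds and, under a stronger hypothesis, mean estimation itself. Our results do not cover those two problems. The \np-hardness results we know for Problem~\ref{prob:res} give only bounded factors. For instance, the case $\ep = 1/2$ contains the little Grothendieck problem, whose threshold was determined in~\cite{BRS17}. On the positive side, better certificates than~\eqref{eq:trivial} exist for subgaussian data~\cite{DHPT24}.

Bhaskara, Charikar, Manokaran, and Vijayaraghavan~\cite{BCMV12} introduced QP-Ratio and gave an $\tilde O(n^{1/3})$ approximation. They ruled out constant factors under a random $k$-\textsc{and} hypothesis and under a ratio variant of the Unique Games Conjecture, and pointed to the difficulty of doing so from $\textsc{p} \neq \np$. Theorem~\ref{thm:qp} supplies such a proof. Conditional lower bounds for related cardinality-constrained norms appear in~\cite{THZ26}. A recent preprint announces that uniform sparsest cut, another ratio problem, is \np-hard to approximate within any constant~\cite{OAI26}. We do not use it.

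Besides the construction of~\cite{Wee18}, we borrow the following ideas. The tensorization in Proposition~\ref{prop:tensor} is the argument with nonnegative vectors that Dinur and Steurer used for parallel repetition~\cite{DS14}. Encoding constraints by linear equations, and then testing each block separately, follows~\cite{GRSW16,BRS17}. Vectors spread over many dyadic levels underlie the known examples that separate discrepancy from eigenvalues~\cite{BN04,BL06}. Bhattiprolu~\cite{Bha26} uses a logarithmic family of tests against sparse vectors in his work on subspace distortion, and discusses why such vectors obstruct many reductions.

\section{Proof of main theorem}
Fix $\phi$, and set $\kappa = 1 - \alpha/100$.

\subsection{Proof overview}\label{sec:overview}
Let $\cO$ be the set of \emph{occurrences}, that is, pairs $(c,i)$ in which variable $i$ belongs to clause $c$. For $t \geq 1$, we partition $\cO^t$ into $m^t$ \emph{blocks} according to the tuple of clauses $v \in [m]^t$. Each block has at most $3^t$ elements. For $f \in \RR^{\cO^t}$, we write $f_v$ for the restriction of $f$ to block $v$. A \emph{choice vector} is a $0$-$1$ vector with exactly one $1$ in each block.

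We construct a symmetric matrix $A_t$, indexed by $\cO^t$, with three properties.
\begin{enumerate}
\item $0 \preceq A_t \preceq I$.
\item If $\val(\phi) = 1$, then $A_t u = u$ for some choice vector $u$.
\item If $\val(\phi) < 1-\alpha$, then every $f \in \RR^{\cO^t}$ satisfies
\[
f^\top A_t f \leq \kappa^t \sum_{v \in [m]^t} \|f_v\|_1^2\,.
\]
\end{enumerate}

Section~\ref{sec:A} defines $A_t$ and checks Properties~1 and~2, and Section~\ref{sec:three} proves Property~3. Section~\ref{sec:scales} introduces the random variables attached to each block, and Section~\ref{sec:X} assembles the data set. Sections~\ref{sec:graphs} and~\ref{sec:qp} prove Corollary~\ref{cor:disc} and Theorem~\ref{thm:qp}.

\subsection{Definition of $A_t$}\label{sec:A}
Let $S \in \RR^{m \times \cO}$ sum over each clause, and let $\Pi \in \RR^{\cO \times \cO}$ average over the occurrences of each variable:
\[
(Sf)_c = \sum_{i \in c} f(c,i)\,, \qquad (\Pi f)(c,i) = \frac{1}{d_i} \sum_{c' \ni i} f(c',i)\,.
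\]
Here $d_i \leq 6$ is the number of clauses containing $i$. The matrix $\Pi$ is an orthogonal projection with nonnegative entries. Define
\[
A = \tfrac14\big(3I + \Pi - S^\top P S\big)\,, \qquad A_t = A^{\otimes t}\,.
\]
The entries of $A$ are integer multiples of $1/(240m)$.

\begin{prop}
The matrix $A_t$ has Properties~1 and~2.
\end{prop}
\begin{proof}
Clauses have at most three variables, so $0 \preceq S^\top P S \preceq S^\top S \preceq 3I$. Since also $0 \preceq \Pi \preceq I$, we have $0 \preceq A \preceq I$, and this passes to tensor powers.

Given a satisfying assignment, put $u(c,i) = 1$ if $i$ is true and $u(c,i) = 0$ otherwise. Then $\Pi u = u$ and $Su = \1$. As $P\1 = 0$, we get $Au = u$. Thus $u^{\otimes t}$ is a choice vector fixed by $A_t$.
\end{proof}

\subsection{Proof of Property 3}\label{sec:three}
Write $J$ for an all-ones matrix. Since $S^\top \1 = \1$, we have
\[
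A = \tfrac14\big((3I - S^\top S) + \Pi + \tfrac1m J\big)\,.
\]
The matrix $3I - S^\top S$ has $2$ on the diagonal, $-1$ between distinct occurrences in the same clause, and $0$ elsewhere. Its entrywise absolute value is $I + S^\top S$. Therefore $|A| \leq B$ entrywise, where
\[
B = \tfrac14\big(I + S^\top S + \Pi + \tfrac1m J\big) = R^\top R\,, \qquad
R = \frac12 \begin{pmatrix} I \\ S \\ \Pi \\ m^{-1/2}\1^\top \end{pmatrix}.
\]
All entries of $R$ are nonnegative. The following lemma, proved in the Appendix, is where the gap in $\val(\phi)$ enters.

\begin{lemma}\label{lem:base}
If $\val(\phi) < 1-\alpha$, then $\|Rf\|^2 \leq \kappa \|Sf\|^2$ for every nonnegative $f \in \RR^{\cO}$.
\end{lemma}

\begin{prop}\label{prop:tensor}
The matrix $A_t$ has Property~3.
\end{prop}
\begin{proof}
Let $g = |f|$, taken entrywise. Then $f^\top A_t f \leq g^\top B^{\otimes t} g = \|R^{\otimes t} g\|^2$. For $0 \leq j \leq t$, put $M_j = R^{\otimes j} \otimes S^{\otimes (t-j)}$. For $j \geq 1$, the array
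\[
\big(R^{\otimes (j-1)} \otimes I \otimes S^{\otimes (t-j)}\big) g
\]
is nonnegative. Fixing all of its indices except the $j$th leaves a nonnegative vector in $\RR^{\cO}$. We apply Lemma~\ref{lem:base} to each such vector and sum, which gives $\|M_j g\|^2 \leq \kappa \|M_{j-1} g\|^2$. Hence
\[
\|R^{\otimes t} g\|^2 \leq \kappa^t \|S^{\otimes t} g\|^2 = \kappa^t \sum_v \|f_v\|_1^2\,. \qedhere
\]
\end{proof}

\subsection{A test with many scales}\label{sec:scales}
Let $K$, $\ep$, and $L$ be as in Theorem~\ref{thm:main}, and set $t = \lceil 300/\alpha \rceil L$. Then $\kappa^t \leq e^{-3L} \leq 8^{-L}$. Let $\FF$ be the field with $4^t$ elements. For $1 \leq j \leq L$, fix a set $Z_j \subseteq \FF$ with $|Z_j| = 2^{-j}|\FF|$, and put
\[
w_j = \frac{\ep\, 2^j}{L}\,.
\]
These weights sum to at most $2/L \leq 1$. Let $w_0$ be the remaining mass.

Draw a \emph{level} $j \in \{0, \dots, L\}$ with probability $w_j$. Independently, draw a uniformly random polynomial $\pi$ over $\FF$ of degree at most $3$. All weights are multiples of $1/(KL)$, so we may regard the outcome $\omega$ as uniform on a set $\Omega$ of size $KL|\FF|^4 = 2^{O(L)}$. For $a \in \FF$, let $T_a$ be the event that $j \geq 1$ and $\pi(a) \in Z_j$. Define
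\[
\xi_a = \begin{cases} \1_{T_a} - 2^{-j} & \text{if } j \geq 1, \\ 0 & \text{if } j = 0. \end{cases}
\]
Given the level, the $\xi_a$ are centered and $4$-wise independent. Direct calculation gives
\begin{equation}\label{eq:moments}
\Pr(T_a) = \ep\,, \qquad \EE\, \xi_a = 0\,, \qquad
\EE[\xi_a \xi_b] = \EE[\1_{T_a} \xi_b] = \begin{cases} p & \text{if } a = b, \\ 0 & \text{otherwise,} \end{cases}
\end{equation}
where
\[
p = \sum_{j=1}^L w_j 2^{-j}(1-2^{-j}) = \frac{\ep}{L}\big(L - 1 + 2^{-L}\big) \geq \Big(1 - \frac1L\Big)\ep \geq \frac\ep2\,.
\]
The functions $\psi_a = \xi_a/\sqrt p$ are therefore orthonormal.

The next lemma says that a set can correlate with the $\psi_a$ only through a small number of them, up to an error of relative size $O(L^{-1/2})$. Its proof is in the Appendix.

\begin{lemma}\label{lem:split}
Let $h \colon \Omega \to [-1,1]$ and $\mu = \EE|h|$. Let $g$ be the vector with entries $g_a = \EE[h \psi_a]$, where $a$ ranges over any subset of $\FF$. Then $g = g' + g''$, where
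\[
\|g'\|_1^2 \leq L 2^L \mu \qquad\text{and}\qquad \|g''\|^2 \leq \frac{400}{L}\, \mu\,.
\]
\end{lemma}

\subsection{Definition of $X$}\label{sec:X}
Identify the elements of each block with distinct elements of $\FF$, and let $e_{v,a}$ be the standard basis vector for element $a$ of block $v$. The data set has one point for each pair $(v,\omega) \in [m]^t \times \Omega$:
\[
x_{v,\omega} = A_t z_{v,\omega}\,, \qquad z_{v,\omega} = m^{t/2} \sum_{a \text{ in block } v} \psi_a(\omega)\, e_{v,a}\,.
\]
Thus $N = m^t|\Omega| = m^{O(L)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:moments}, the points $z_{v,\omega}$ have mean zero and covariance $I$. So $X$ has mean zero and covariance $A_t^2 \preceq I$. For any $h \colon [m]^t \times \Omega \to [-1,1]$, we have
\begin{equation}\label{eq:sum}
\frac1N \sum_{v,\omega} h(v,\omega)\, x_{v,\omega} = m^{-t/2} A_t g\,, \qquad\text{where } g(v,a) = \EE_\omega\big[h(v,\omega)\psi_a(\omega)\big]\,.
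\end{equation}

Suppose $\val(\phi) = 1$. Let $u$ be the choice vector from Property~2, and let $a(v)$ be the position of its $1$ in block $v$. The set $T = \{(v,\omega) : \omega \in T_{a(v)}\}$ has size $\ep N$. For $h = \1_T$, equation~\eqref{eq:moments} gives $g = \sqrt p\, u$. Since $A_t u = u$ and $\|u\|^2 = m^t$, the vector in~\eqref{eq:sum} has squared norm $p \geq (1-1/L)\ep$. Multiplying by $N^2$ proves the first claim.

Suppose $\val(\phi) < 1-\alpha$, and let $h$ be arbitrary. Put $\mu_v = \EE_\omega|h(v,\omega)|$, so that $\sum_v \mu_v = m^t\|h\|_1/N$. Apply Lemma~\ref{lem:split} in each block to write $g = g' + g''$. Properties~1 and~3 give
\[
\|A_t g'\|^2 \leq g'^\top A_t g' \leq 8^{-L} L 2^L \sum_v \mu_v \leq \frac1L \sum_v \mu_v\,,
\]
and
\[
\|A_t g''\|^2 \leq \|g''\|^2 \leq \frac{400}{L} \sum_v \mu_v\,.
\]
By the triangle inequality, the vector in~\eqref{eq:sum} has squared norm at most $441\|h\|_1/(LN)$. This proves the second claim.

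It remains to make the coordinates rational. Each point is $\sqrt{m^t/p}$ times a rational vector, and these vectors have a common denominator of size $m^{O(L)}$. Write $m^t/p = k_1/k_2$ with positive integers $k_1, k_2 \leq m^{O(L)}$. Instead of multiplying by $\sqrt{k_1/k_2}$, repeat each coordinate $k_1k_2$ times and divide by $k_2$. This preserves all inner products, and hence normalization and both claims. The whole construction takes time $m^{O(L)}$.
\end{proof}

\subsection{Extension to graphs}\label{sec:graphs}
\begin{proof}[Proof of Corollary~\ref{cor:disc}]
Let $\Gamma = (\langle x_i, x_j\rangle)$ be the Gram matrix of the data set from Theorem~\ref{thm:main} with $K = 2^L$. Its rows sum to zero, and $|\Gamma_{ij}| \leq \|\Gamma\| \leq N$. Choose an integer $b$ with $2L \leq b \leq m^{O(L)}$ such that $b\Gamma$ is integral. Put $D_{ij} = b(N + \Gamma_{ij})$, and find a prime $q$ with $2bN \leq q \leq 4bN$. Then $0 \leq D_{ij} \leq q$.

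Order the $q+1$ lines through the origin in $\FF_q^2$. The graph $G$ has vertex set $[N] \times \FF_q^2$. We join $(i,y)$ to $(j,y')$ when $y - y'$ is a nonzero point on one of the first $D_{ij}$ lines. This graph is simple and regular of degree $r = (q-1)bN^2$, and it has $n = Nq^2 = m^{O(L)}$ vertices.

Block $(i,j)$ of $A_G$ is a Cayley matrix of $\FF_q^2$, with eigenvalue $(q-1)D_{ij}$ on constants. A nontrivial character is trivial on exactly one of the lines, so every other eigenvalue is $q - D_{ij}$ or $-D_{ij}$. Consequently
\[
A_G - \frac rn J = \frac{(q-1)b}{q^2}\, \Gamma \otimes J + E\,, \qquad \|E\| \leq Nq \leq \frac{\Lambda}{L}\,,
\]
where $\Lambda = (q-1)bN$.

Given vertex sets $U$ and $W$, let $h, h' \in [0,1]^N$ record their densities in the $N$ copies of $\FF_q^2$. Then
\[
\left| \frac{\1_U^\top A_G \1_W - \frac rn|U||W|}{\sqrt{|U||W|}} - \Lambda\, \frac{h^\top \Gamma h'}{N\sqrt{\|h\|_1\|h'\|_1}} \right| \leq \frac\Lambda L\,.
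\]
If $\val(\phi) = 1$, taking $U = W = T \times \FF_q^2$ gives $\disc(G) \geq (1 - 2/L)\Lambda$. If $\val(\phi) < 1-\alpha$, Theorem~\ref{thm:main} and Cauchy--Schwarz give $\disc(G) \leq 442\Lambda/L$. The gap is $\Omega(L)$, and we choose $L$ as in the proof of Corollary~\ref{cor:all}.
\end{proof}

\subsection{Extension to QP-Ratio}\label{sec:qp}
An indefinite form can include penalty terms. This lets us replace the test of Section~\ref{sec:scales} by a simpler one with an exponentially larger gap.

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
Let $t \geq 1$ be arbitrary, let $Q = 4^t$, and let $H$ be a $Q \times Q$ Hadamard matrix. Identify the elements of each block with distinct columns of $H$, so that $Hf_v$ is defined and $\|Hf_v\|^2 = Q\|f_v\|^2$. For $f \in [-1,1]^{\cO^t}$ and vectors $z_v \in [-1,1]^Q$ indexed by $v \in [m]^t$, define
\[
F(f,z) = f^\top A_t f - \frac{12}{Q} \sum_v \|z_v - Hf_v\|^2\,, \qquad V(f,z) = \|f\|_1 + \frac{\|z\|_1}{Q}\,.
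\]
If $\val(\phi) = 1$, take $f = u$ from Property~2 and $z_v = Hu_v$. All entries lie in $\{-1,0,1\}$, and $F = m^t = V/2$.

Suppose $\val(\phi) < 1-\alpha$. Set $\theta = 2\kappa^{t/2}$ and write $f = f^{(1)} + f^{(2)} + f^{(3)}$ as follows. The part $f^{(3)}$ consists of the blocks with $\|f_v\| > 2$. In the other blocks, $f^{(1)}$ holds the entries of magnitude greater than $\theta$, and $f^{(2)}$ holds the rest.

We have $\|f^{(1)}_v\|_1 \leq 4/\theta$, and so $\|f^{(1)}_v\|_1^2 \leq (4/\theta)\|f_v\|_1$. Also $\|f^{(2)}\|^2 \leq \theta\|f\|_1$. In a block of $f^{(3)}$,
\[
Q^{-1/2}\|z_v - Hf_v\| \geq \|f_v\| - 1 \geq \|f_v\|/2\,.
\]
Properties~1 and~3 now give
\[
f^\top A_t f \leq 3\sum_{j=1}^3 f^{(j)\top} A_t f^{(j)} \leq 3\Big(\frac{4\kappa^t}{\theta} + \theta\Big)\|f\|_1 + \frac{12}{Q}\sum_v \|z_v - Hf_v\|^2\,.
\]
Hence $F \leq 12\kappa^{t/2} V$.

To obtain an instance of QP-Ratio, put $k = 12 \cdot 2^t$. Replace each entry of $f$ by the average of $kQ$ new variables, and each entry of $z$ by the average of $k$ new variables. For a vector $y \in \{-1,0,1\}^n$ of new variables, we have $\|y\|_0 \geq kQ\, V(f,z)$, with equality when $y$ is constant on each group. The quadratic form $y \mapsto kQ\, F(f,z)$ has diagonal entries in $[-12/k, 0]$. Let $M$ be its matrix with the diagonal set to zero. This change increases the ratio by an amount between $0$ and $12/k = 2^{-t} \leq \kappa^{t/2}$.

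The value of $M$ is therefore at least $1/2$ when $\val(\phi) = 1$, and at most $13\kappa^{t/2}$ when $\val(\phi) < 1-\alpha$. The gap is $2^{\Omega(t)}$, and the construction takes time $m^{O(t)}$. Constant $t$ gives the first claim, and $t = \lceil(\log m)^c\rceil$ with $c > 1/\gamma$ gives the second.
\end{proof}

\section{Conclusion}
We have shown that, unless $\textsc{p} = \np$, no efficient algorithm estimates resilience within a constant factor independent of $\ep$. When all scales are considered together, an eigenvalue gives essentially the best efficient estimate, both for data sets and for regular graphs, unless \np\ has quasi-polynomial algorithms.

Theorem~\ref{thm:main} can be read as a signed form of the small-set expansion hypothesis. The matrix $(J + \Gamma)/N$ is positive semidefinite and has unit row sums. In one case, some set of measure $\ep$ retains at least a $1 - 1/L$ share of its weight. In the other, no set of measure at most $\ep$ retains more than $\ep + 441/L$. The matrix may have negative entries, so this does not prove the hypothesis itself.

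Two questions remain. For fixed $\ep$, we do not know whether the factor $\sqrt{\log(1/\ep)}$ can be raised to a power of $1/\ep$. We also do not know whether \emph{estimating} the mean of a corrupted resilient data set is \np-hard. For that purpose, deleting the set $T$ would have to leave a resilient remainder, which our construction does not guarantee.

\appendix
\section{Proofs of Lemmas~\ref{lem:base} and~\ref{lem:split}}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Fix a nonnegative $s \in \RR^m$. The nonnegative vectors $f$ with $Sf = s$ form a product of simplices, and $\|Rf\|^2$ is convex. It therefore suffices to treat extreme points, which have the form $f(c,i) = s_c\, u(c,i)$ for a choice vector $u$.

Let $\bar s$ be the average entry of $s$, and put $\Delta = \|(I-\Pi)f\|^2 + \|Ps\|^2$. We have
\[
\|f\|^2 = \|s\|^2\,, \qquad \|\Pi f\|^2 = \|s\|^2 - \|(I-\Pi)f\|^2\,, \qquad \tfrac1m(\1^\top f)^2 = \|s\|^2 - \|Ps\|^2\,.
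\]
Hence
\begin{equation}\label{eq:deficit}
\|Rf\|^2 = \|s\|^2 - \Delta/4\,.
\end{equation}

Call a variable \emph{split} if $u$ is not constant on its occurrences. Set a variable to true exactly when $u$ equals $1$ on all of its occurrences. This assignment satisfies every clause that contains no split variable. More than $\alpha m$ clauses are unsatisfied, so at least $\alpha m/6$ variables are split. If $u$ equals $1$ on $k$ of the occurrences of a split variable $i$, then $i$ contributes $k(d_i - k)/d_i \geq 1/2$ to $\|(I-\Pi)u\|^2$. Thus $\|(I-\Pi)u\|^2 \geq \alpha m/12$.

Since $\|f - \bar s u\| = \|Ps\|$, the triangle inequality gives
\[
\bar s\, \sqrt{\alpha m/12} \leq \|(I-\Pi)f\| + \|Ps\| \leq \sqrt{2\Delta}\,.
\]
It follows that $\|s\|^2 = m\bar s^2 + \|Ps\|^2 \leq 25\Delta/\alpha$. Substituting into~\eqref{eq:deficit} yields $\|Rf\|^2 \leq (1 - \alpha/100)\|s\|^2$.
\end{proof}

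\begin{proof}[Proof of Lemma~\ref{lem:split}]
We may assume $\mu > 0$. By Bessel's inequality, $\|g\|^2 \leq \EE h^2 \leq \mu$. Put $\theta = \sqrt{\mu/(L2^L)}$. Let $g'$ keep the entries of $g$ of magnitude greater than $\theta$, and let $g'' = g - g'$. Then $\|g'\|_1 \leq \mu/\theta$, which is the first bound.

For the second bound, we may assume $\|g''\|^2 \geq \mu/L$. The unit vector $y = g''/\|g''\|$ then satisfies $\|y\|_\infty^2 \leq 2^{-L}$. With $Y = \sum_a y_a \xi_a$, we have
\[
\|g''\| = \langle g, y\rangle = p^{-1/2}\, \EE[hY]\,.
\]
Write $\EE_j$ for expectation conditioned on level $j \geq 1$. Since $\EE_j \xi_a^4 \leq \EE_j \xi_a^2 \leq 2^{-j}$, centering and $4$-wise independence give
\[
\EE_j Y^4 \leq 2^{-j}\sum_a y_a^4 + 3 \cdot 4^{-j} \leq 4 \cdot 4^{-j}\,.
\]
Let $\nu_j = \EE_j|h|$. Because $|h| \leq 1$, H\"older's inequality yields
\[
|\EE_j[hY]| \leq \big(\EE_j|h|^{4/3}\big)^{3/4}\big(\EE_j Y^4\big)^{1/4} \leq \sqrt2\; 2^{-j/2}\, \nu_j^{3/4}\,.
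\]
Level $0$ contributes nothing to $\EE[hY]$. Using $w_j 2^{-j} = \ep/L$ and $p \geq \ep/2$, we obtain
\[
\|g''\| \leq \frac{2}{\sqrt L} \sum_{j=1}^L \sqrt{w_j}\, \nu_j^{3/4}\,.
\]
Now $\nu_j \leq \min\{1, \mu/w_j\}$, and $w_{j+1} = 2w_j$. Splitting the sum according to whether $w_j \leq \mu$ gives two geometric series:
\[
\sum_{j=1}^L \sqrt{w_j}\, \nu_j^{3/4} \leq \sum_{w_j \leq \mu} w_j^{1/2} + \mu^{3/4}\sum_{w_j > \mu} w_j^{-1/4}
\leq \frac{\sqrt\mu}{1 - 2^{-1/2}} + \frac{\sqrt\mu}{1 - 2^{-1/4}} < 10\sqrt\mu\,.
\]
Therefore $\|g''\| \leq 20\sqrt{\mu/L}$.
\end{proof}

\end{document}
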